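# Exact solvability and revivals in a two-mode Bose-Einstein condensate with many-body collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all two-mode Bose-Einstein condensates with elastic and mode-exchange collisions of any finite order whose spectrum, in the mean-field scaling, has an elementary closed form. They are exactly the models diagonalized by a rotation of the modes. For all other couplings no such formula exists, even at leading order in the particle number $N$. The same condition governs the dynamics. Solvable models always revive almost perfectly within a time polynomial in $N$. In every other model, for almost every initial coherent state, the relative population stays collapsed at all times $N\ll t\le N^C$, for any $C$.

## I. INTRODUCTION

The two-mode model describes a condensate in a double well or in two hyperfine levels. At high density, collisions of three or more particles become relevant and the number of couplings grows quickly. It is then useful to know for which couplings the model can still be solved.

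Sabín, Barberis-Blostein, Hernández, Mann and Fuentes [1] solved a family with three-body collisions by rotating a cubic polynomial in the relative population. They found that three-body terms disturb the cycles of collapse and revival, and they announced further solvable families without describing them. The construction for collisions of any order is due to Fuentes-Schuller and Barberis-Blostein [2], and nearby couplings were treated perturbatively in [3]. These works give a sufficient condition for solvability. They leave open whether another method could give closed formulas for other couplings.

For two-body collisions and certain nonlinear couplings, the Bethe ansatz gives the levels implicitly, through systems of algebraic equations [4–6]. The large-$N$ spectrum of the Lipkin-Meshkov-Glick model is known in terms of elliptic integrals [7]. Revivals are usually studied by truncating the Taylor expansion of the spectrum [8,9].

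In this paper we prove that the sufficient condition is also necessary, for collisions of every order and with no genericity assumption on the couplings. We then show that it is necessary and sufficient for long-time revivals.

The main step concerns areas on a sphere. By Archimedes' theorem, the area of a spherical cap is linear in its height. We show that polynomials in a height are the only polynomials whose level curves enclose an elementary area. Using monodromy for such questions goes back to work on Newton's theorem on ovals [10] and on isochronous centres [11]. Our argument combines Deligne's theorems on monodromy with a volume estimate on the complexified sphere.

## II. MODEL

Write $(N)_j=N(N-1)\cdots(N-j+1)$ and set $\hbar=1$. On the sector with $N\ge k$ particles, the general Hamiltonian with up to $k$-body collisions is

$$
H_N=\sum_{j=1}^k\frac{N}{(N)_j}\sum_{r,s=0}^{j}U^{(j)}_{rs}\,a^{\dagger r}b^{\dagger\,j-r}a^{s}b^{\,j-s},\tag{1}
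$$

with Hermitian matrices $U^{(j)}$. Diagonal entries describe elastic processes and off-diagonal entries describe mode exchange. We keep the $U^{(j)}$ fixed as $N$ grows. This is the mean-field scaling, in which all orders contribute comparably. The values $N=100$ and $A_1:A_2:A_3=100:1:0.01$ used in [1] belong to this regime.

The coherent states $|q\rangle=(c_aa^\dagger+c_bb^\dagger)^N|0\rangle/\sqrt{N!}$ are labelled by points $q=(x,y,z)$ of the unit sphere, where $x+iy=2\bar c_ac_b$ and $z=|c_a|^2-|c_b|^2$. Their energy is

$$
\langle q|H_N|q\rangle=N h(q).\tag{2}
$$

Here $h$ is a real polynomial of degree at most $k$, and every such polynomial occurs. An operator is determined by its coherent-state expectation values, so $h$ determines $H_N$. A rotation of the modes rotates $h$.

We call $h$ **axial** if it is invariant under rotations about some axis. Equivalently, the three components of $q\times\nabla h$ are linearly dependent over $\mathbb R$.

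Normalize the area $dS$ of the sphere to one, and the Poisson bracket so that $z/2$ is conjugate to the azimuth. A regular level set $h=E$ consists of finitely many closed orbits. Each lies in an annulus of orbits with action-angle variables $(I,\varphi)$, where $\{I,\varphi\}=1$. The action $I(E)$ is the area on the side of the orbit that grows with $E$. We write $E=G(I)$ for its inverse, which is real analytic.

A function is **elementary** if it is built from its variable by finitely many algebraic operations, exponentials and logarithms. This includes radicals, trigonometric functions and their inverses. A real function on $[0,1]$ is **piecewise elementary** if it is analytic, monotone and elementary between finitely many breakpoints.

## III. RESULTS

**Theorem 1.** *For any $k$ and any couplings in (1), the following are equivalent.*

- *(a) $h$ is axial.*
- *(b) One rotation of the modes makes every $H_N$ diagonal in the Fock basis.*
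- *(c) There is a piecewise elementary $P$ such that, for infinitely many $N$, the levels can be labelled so that $E_n=NP(n/N)+o(N)$, uniformly in $0\le n\le N$.*
- *(d) There are $C$, phases $\theta_N$ and times $N^2\le t_N\le N^C$ with $\|e^{-it_NH_N}-e^{i\theta_N}\|\to0$.*
- *(e) For each $q$ in a set of positive area, there are $C$ and times $t_N\to\infty$, $t_N\le N^C$, with $\limsup|\langle q|e^{-it_NH_N}|q\rangle|>0$.*

Outside this family we can say what happens instead.

**Theorem 2.** *Let $h$ be non-axial. There is a countable set $\Sigma$ of energies such that, whenever $h(q)\notin\Sigma$ and $0\le t_N\le N^C$ for some $C$, the state $\Psi_N=e^{-it_NH_N}|q\rangle$ satisfies:*

- *(i) If $t_N\to\infty$, then $\langle q|\Psi_N\rangle\to0$.*
- *(ii) If $t_N/N\to\infty$, then $\langle\Psi_N|a^\dagger a-b^\dagger b|\Psi_N\rangle/N$ converges to the time average of $z$ over the classical orbit through $q$.*

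Both theorems rest on the following statement.

**Proposition 3.** *Let $h$ be non-axial. Let $I(E)$ be the action of a family of orbits, or a nonconstant signed sum of such actions. Then on no interval is $I$ a rational expression in elementary functions and local inverses of elementary functions.*

### A. The solvable couplings

If $h$ is axial, a rotation brings it to the form $P(|c_a|^2)$ with $P(s)=\sum_{j=0}^kp_js^j$. By (2), $H_N$ is then diagonal, with levels

$$
E_n=N\sum_{j=0}^kp_j\frac{(n)_j}{(N)_j}=NP(n/N)+O(1).\tag{3}
$$

This is the solution of [1,2], and it gives (b) and (c). Conversely, (b) and (2) imply (a).

By Dirichlet's approximation theorem, there is an integer $1\le\ell\le N^{k(k+1)}$ such that each number $\ell N^3p_j/(N)_j$, $1\le j\le k$, lies within $N^{-k-1}$ of an integer. Take $t_N=2\pi\ell N^2$. Since $(n)_j$ is an integer of size at most $N^k$, every phase $t_N(E_n-E_0)$ lies within $2\pi k/N$ of $2\pi\mathbb Z$. This proves (d), and (d) implies (e).

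It remains to show that (c) and (e) fail when $h$ is non-axial, which we assume until Sec. III D is complete.

### B. A volume estimate

Let $X=\{x^2+y^2+z^2=1\}\subset\mathbb C^3$ and $u=x+iy$. The form $dS$ extends to a nowhere vanishing holomorphic form $\Omega$ on $X$, proportional to $dz\wedge du/u$. Its associated measure $d\mu$ is proportional to $d^2z\,d^2u/|u|^2$. Let $d$ be the least degree of a polynomial representing $h$. Then $d\ge2$.

**Lemma 4.** *For $R\ge2$, $\ \mu\{|h|\le R\}=O(R^{2/d}\log R)$.*

*Proof.* The points at infinity of $X$ form a conic $Q$ with no real points. The top homogeneous part of $h$ has $2d$ zeros on $Q$, counted with multiplicity. Complex conjugation permutes them without fixed points, so each has multiplicity $m\le d$.

It suffices to bound the measure near each point of $Q$. A real rotation moves that point to $\zeta=w=0$, where $\zeta=z/u$ and $w=1/u$. Since $(x-iy)/u=w^2-\zeta^2$, the function $w^dh$ is a polynomial in $\zeta,w$. At $w=0$ it vanishes to order $m$ in $\zeta$, where $0\le m\le d$. Weierstrass preparation gives, for $|u|\ge u_0$ and $|z|\le\delta|u|$,

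$$
|h|\asymp |u|^{d-m}\prod_{j=1}^m|z-z_j(u)|,\qquad z_j(u)=u\,\zeta_j(1/u).\tag{4}
$$

The $\zeta_j$ are convergent Puiseux series vanishing at $0$. Let $\mathcal A(u)$ be the area of the set of $z$ in this region with $|h|\le R$. We must bound $\int \mathcal A(u)\,d^2u/|u|^2$.

Always $\mathcal A(u)=O(|u|^2)$. If $m=0$, then $|u|=O(R^{1/d})$ on the set, and the integral is $O(R^{2/d})$. If $0<m<d$, then $z$ must be close to a root, so $\mathcal A(u)=O\big((R|u|^{m-d})^{2/m}\big)$. Splitting the integral at $|u|=R^{1/d}$ again gives $O(R^{2/d})$.

Now let $m=d$. The sum $\sum_j\zeta_j(w)$ is holomorphic and vanishes at $0$, so $\sum_jz_j(u)$ is bounded. Suppose that all $z_j$ were bounded. By (4), $h$ would be bounded as $u\to\infty$ with $z$ fixed. As a Laurent polynomial in $u$ with coefficients polynomial in $z$, it would contain no positive powers of $u$. These powers are its azimuthal Fourier components on the real sphere, so reality would exclude negative powers too. Then $h$ would be axial.

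Hence two roots differ by at least $c|u|^\epsilon$ for some $c,\epsilon>0$ and all large $u$. One factor in (4) is then at least $c|u|^\epsilon/2$, so

$$
\mathcal A(u)=O\Big(\min\big\{R^{2/d},\,(R|u|^{-\epsilon})^{2/(d-1)}\big\}\Big).
$$

Splitting at $|u|=R^{1/\epsilon}$ proves the lemma. ∎

**Lemma 5.** *Let $g$ be a rational function on $X$. If $\int_{|h|\le R}|g|^2d\mu=O(R^{2/d}\log R)$, then $g$ is constant. If the integral is $O(\log R)$, then $g=0$.*

*Proof.* Local square integrability excludes poles, so $g$ is a polynomial. Suppose it is nonzero, of least degree $l$. Near a point of $Q$ where its top part does not vanish, $|g|\ge c|u|^l$ and $|h|=O(|u|^d)$. The integral is therefore at least $c'R^{(2l+2)/d}$ for large $R$. ∎

### C. Absence of a closed formula

We now prove Proposition 3. Choose a smooth projective compactification $\bar X$ on which $h$ extends to a morphism to $\mathbb P^1$. Outside finitely many energies, its fibres $C_E$ form a smooth family of compact curves, possibly disconnected. Define $\omega_E$ on $C_E$ by $\Omega=dh\wedge\omega_E$. With $\mu$ suitably normalized, Fubini's theorem reads

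$$
\int_{|h|\le R}|g|^2d\mu=\int_{|E|\le R}\|g\,\omega_E\|^2\,d^2E,\tag{5}
$$

where $\|\cdot\|$ is the $L^2$ norm of a 1-form on $C_E$.

By Lemma 4, $\|\omega_E\|<\infty$ for almost every $E$. Thus $\omega_E$ is holomorphic on $C_E$ for almost every $E$, and hence for all but finitely many. The derivative $T=dI/dE$ is a nonzero period of $\omega_E$.

We use three theorems about smooth projective families over a connected algebraic curve.

- **(D1)** The Zariski closure of the monodromy group on $H^1$ of a fibre has a semisimple identity component. In particular, the monodromy representation is completely reducible [12, 4.2.6 and 4.2.9].
- **(D2)** Every monodromy-invariant class is the restriction of a class on any smooth projective compactification of the total space [12, 4.1.1].
- **(D3)** The periods of an algebraic family of holomorphic differentials satisfy a linear differential equation with rational coefficients and regular singularities [13].

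Suppose that $I$ has the form excluded by the proposition.

**Step 1: reduction to algebraic functions.** We use the differential forms of Ax and Rosenlicht [14]. Near a general energy, the functions needed to build $I$ generate a finitely generated field $\mathbb F\supset\mathbb C(E)$ of meromorphic germs, closed under $\partial=d/dE$.

The Kähler differentials of $\mathbb F/\mathbb C$ are spanned by $dE$ and by forms

$$
\vartheta=df-dv/v,\qquad f,v\in\mathbb F,\quad v=e^f.
$$

Indeed, each exponential or logarithm contributes one such form, and an algebraic operation contributes none. For an inverse function defined by $E=p(s)$, we have $dE=p'(s)\,ds$ modulo these forms, so $ds$ can be replaced by $dE$.

Every $\vartheta$ vanishes on $\partial$. Choose a basis $dE,\vartheta_1,\dots,\vartheta_n$, and let $\partial,D_1,\dots,D_n$ be the dual derivations. They commute because the forms are closed. An element of $\mathbb F$ is killed by all $D_j$ exactly when it is algebraic over $\mathbb C(E)$.

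Consider the solutions in $\mathbb F$ of the equation (D3) for $T$. They form a finite-dimensional complex vector space on which the $D_j$ act and commute. The $D_j$ therefore preserve a complete flag in it.

Let $L$ be the monic differential operator over $\mathbb F$, of order $i$, whose kernel is the $i$-dimensional member of this flag. Applying $D_j$ to the coefficients of $L$ gives an operator of lower order that kills the same space, so it is zero. The coefficients of $L$ are thus algebraic in $E$. Consequently, a finite-index subgroup of the monodromy group preserves the flag.

This subgroup acts triangularly on the span of the orbit of $T$. That span is a subquotient of $H^1(C_E)$, since it consists of periods. A connected semisimple group acting triangularly acts trivially. By (D1), $T$ has finitely many branches, and by (D3) it is algebraic.

It follows that $D_jT=0$. Thus the $c_j=D_jI$ are constants, and $dI=T\,dE+\sum_jc_j\vartheta_j$. We rewrite this as

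$$
\alpha:=T\,dE=df_0+\sum_jc_j\,\frac{dv_j}{v_j}.\tag{6}
$$

Restrict (6) to a general algebraic curve in a variety with function field $\mathbb F$. It becomes an identity on a compact Riemann surface $B$, on which $E,T,f_0,v_j$ are meromorphic and $E$ is nonconstant. Replacing the $v_j$ by monomials in them, we may assume that the $c_j$ are linearly independent over $\mathbb Q$.

**Step 2: a global 1-form.** Let $Y$ be a smooth projective model of the family pulled back to $B$, with generically finite morphism $\rho:Y\to\bar X$. Write $C_\beta,\omega_\beta$ for the curve and form over a general point $\beta\in B$.

The map sending a flat class $\xi$ to the germ $\int_{C_\beta}\omega_\beta\wedge\xi$ commutes with monodromy. Its image contains $T$, which is single valued on $B$. By complete reducibility, $T$ is the image of an invariant class.

By (D2) and the Hodge decomposition, this class is the restriction of $\eta'+\bar\eta$, where $\eta,\eta'$ are holomorphic 1-forms on $Y$. Since $\omega_\beta\wedge\eta'=0$ on a curve,

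$$
T(\beta)=\int_{C_\beta}\omega_\beta\wedge\bar\eta.\tag{7}
$$

The norm of $\eta|_{C_\beta}$ is independent of $\beta$, because $\eta\wedge\bar\eta$ is closed. Hence

$$
|T(\beta)|=O(\|\omega_\beta\|).\tag{8}
$$

By (5), (8) and Lemma 4, $\alpha$ is locally square integrable over finite energies, so it is holomorphic there. Its residues $\sum_jc_j\operatorname{ord}_\beta v_j$ vanish at those points. Thus the $v_j$ have neither zeros nor poles over finite energies, and $f_0$ has no poles there.

**Step 3: the contradiction.** Let $\operatorname{Tr}$ denote the sum over the sheets of $\rho$. It takes rational forms to rational forms and commutes with $d$. Define a rational function $g$ by $\operatorname{Tr}(\alpha\wedge\eta)=g\Omega$. On a general fibre,

$$
g\,\omega_E=\sum_{E(\beta)=E}T(\beta)\,\eta|_{C_\beta}.
$$

By (8), $\|g\omega_E\|=O(\|\omega_E\|)$. Equation (5) and Lemmas 4 and 5 show that $g$ is constant. It is nonzero, because (7) gives

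$$
\int_{C_E}\omega_E\wedge\overline{g\,\omega_E}=\sum_{E(\beta)=E}|T(\beta)|^2>0.
$$

Similarly, write $\operatorname{Tr}\big((dv_j/v_j)\wedge\eta\big)=g_j\Omega$. The form $dv_j/v_j$ has only simple poles, all over $E=\infty$, so its squared norm over $|E|\le R$ is $O(\log R)$. By (5) and Lemma 5, $g_j=0$. Equation (6) now gives

$$
g\,\Omega=d\psi,\qquad \psi=\operatorname{Tr}(f_0\eta).
$$

The form $f_0\eta$ is holomorphic on $\rho^{-1}(X)$. Let $\varkappa$ be the Euclidean Kähler form on $X$. Over any compact set, $\int i\psi\wedge\bar\psi\wedge\varkappa$ is at most $\deg\rho$ times the finite integral of $|f_0|^2\,i\eta\wedge\bar\eta\wedge\rho^*\varkappa$ over its preimage. So $\psi$ has no poles on $X$.

Stokes' theorem on the real sphere gives $g=\int_{S^2}g\Omega=\int_{S^2}d\psi=0$. This contradiction proves Proposition 3. ∎

### D. Spectrum and dynamics

We use the Berezin-Toeplitz calculus [15,16]. Put $\operatorname{Op}(f)=(N+1)\int f(q)|q\rangle\langle q|\,dS$. A *Toeplitz operator* is a sequence with an asymptotic expansion $A\sim\sum_{j\ge0}N^{-j}\operatorname{Op}(a_j)$ in operator norm, with smooth $a_j$. We call $a_0$ its symbol. The following facts are standard.

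- Products are Toeplitz operators, with coefficients given by bidifferential expressions. Symbols multiply, and the symbol of $iN[A,A']$ is $\{a_0,a_0'\}$.
- $\langle q|A|q\rangle=a_0(q)+O(1/N)$ and $\operatorname{tr}A/(N+1)\to\int a_0\,dS$.
- If $A$ is Hermitian and $f$ is smooth, then $f(A)$ is a Toeplitz operator with symbol $f(a_0)$.

All coefficients of $f(A)$ are supported in $a_0^{-1}(\operatorname{supp}f)$. To see this, write $f=ff_1^n$ for every $n$, with $f_1$ a slightly wider cutoff. The operator $S=H_N/N$ is Toeplitz with symbol $h$.

**Failure of (c).** The trace formula shows that the fraction of levels below $NE$ tends to the area $\nu(E)$ of $\{h\le E\}$. Near a general value of $h$, $\nu$ is a nonconstant sum of actions, up to an additive constant.

If (c) held, $\nu(E)$ would also be the length of $\{s:P(s)\le E\}$. Locally, this is a constant plus a signed sum of inverse branches of $P$. That contradicts Proposition 3.

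For the dynamics we need a ladder operator. The next lemma is a form of the Bohr-Sommerfeld normal form [17], and we include a direct proof.

**Lemma 6.** *Let $E_0=h(q)$ be a regular value, choose $\varphi(q)=0$, and fix $M$. There are a Toeplitz operator $A$ and a Hermitian operator $K$ such that*

$$
H_N=NG_N(K/N),\qquad [K,A]=A+O(N^{-M}).\tag{9}
$$

*The real functions $G_N$ have uniformly bounded slope and converge to $G$, with all derivatives, near $I(E_0)$. The operator $K/N$ is Toeplitz, with symbol $I$ near $q$. The symbol of $A$ is $\chi(h)e^{i\varphi}$ on the annulus containing $q$ and zero elsewhere, where $\chi$ is a cutoff equal to one near $E_0$.*

*Proof.* Choose a smaller closed annulus around the orbit, corresponding to an energy interval $\Delta$. Extend $I|_\Delta$ to a function $I_0$ on $\mathbb R$ with positive derivative, affine outside a compact set. Start with $K=NI_0(S)$ and $A^\circ=\operatorname{Op}(a_0)$. Here $a_0=e^{i\varphi}$ on the smaller annulus, and $a_0$ is supported in the larger one.

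The symbol of $\mathcal R=[K,A^\circ]-A^\circ$ vanishes on the smaller annulus. Suppose that its coefficients vanish there below order $N^{-j}$, and let $r$ be the next one. Add $N^{-j}\operatorname{Op}(e^{i\varphi}f)$ to $A^\circ$ and $N^{1-j}I_j(S)$ to $K$. This changes $r$ by

$$
e^{i\varphi}\big(-i\partial_\varphi f+I_j'(h)\,G'(I)\big).
$$

We can cancel $r$ with a real $I_j$ provided the angular mean of $e^{-i\varphi}r$ is real. For every test function $\chi_1$ supported in $\Delta$,

$$
\operatorname{tr}\chi_1(S)\big(A^{\circ\dagger}\mathcal R-\mathcal R^\dagger A^\circ\big)=\operatorname{tr}\chi_1(S)[K,A^{\circ\dagger}A^\circ]=0,
$$

because $K$ commutes with $S$. The leading term of this identity is the required reality condition. We extend $f$ with compact support in the larger annulus and $I_j$ with compact support in $\mathbb R$.

After $M$ steps, set $A=A^\circ\chi(S)$ with $\chi$ supported in the interior of $\Delta$. Then $[K,A]-A=\mathcal R\chi(S)=O(N^{-M})$. Finally, let $G_N$ be the inverse of $\sum_jN^{-j}I_j$, which exists for large $N$. ∎

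*Proof of Theorem 2.* By Proposition 3, $G$ is not a polynomial on any annulus. Each derivative of $G$ therefore has isolated zeros. Let $\Sigma$ consist of the critical values of $h$ and the energies at which some $G^{(r)}$, $r\ge2$, vanishes on some annulus. This set is countable.

Fix $q$ with $h(q)\notin\Sigma$, apply Lemma 6 with $M\ge C+2$, and write $t=t_N$. Let $F$ be a function with $|F|\le1$ and Lipschitz constant $O(N^C)$. In an eigenbasis of $K$ with eigenvalues $\kappa_i$, equation (9) says that $(\kappa_i-\kappa_j-1)A_{ij}=O(N^{-M})$. Since the dimension is $N+1$,

$$
F(K)A=AF(K+1)+O(1/N).\tag{10}
$$

The symbol of $A$ equals one at $q$. Hence both $A|q\rangle$ and $A^\dagger|q\rangle$ equal $|q\rangle+O(N^{-1/2})$. Writing $\langle\cdot\rangle$ for the expectation in $|q\rangle$, we obtain

$$
\langle F(K)\rangle=\langle F(K+1)\rangle+O(N^{-1/2}).
$$

Iterate this up to $L=\lfloor\epsilon\sqrt N\rfloor$ times and average. The spectral measure of $K/N$ in $|q\rangle$ concentrates at $I(E_0)$, with second moment $O(1/N)$ about that point. For any fixed $\delta>0$, it follows that

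$$
|\langle e^{i\Phi(K)}\rangle|\le O(\epsilon)+o(1)+\sup_{|\kappa/N-I(E_0)|\le\delta}\Big|\frac1L\sum_{l=1}^Le^{i\Phi(\kappa+l)}\Big|,\tag{11}
$$

whenever $\Phi$ is real with Lipschitz constant $O(N^C)$.

We apply (11) to the phases

$$
\Phi_0(\kappa)=-tNG_N(\kappa/N),\qquad \Phi_n(\kappa)=\Phi_0(\kappa)-\Phi_0(\kappa+n)\quad(n\ge1).
$$

Put $\tau=t$ for $\Phi_0$ and $\tau=t/N$ for $\Phi_n$. For any fixed finite range of $r\ge2$, our choice of $q$ allows a $\delta$ such that $|\Phi^{(r)}|\asymp\lambda:=\tau N^{1-r}$ throughout the sums in (11).

Van der Corput's estimate [18, Theorems 5.9, 5.11 and 5.13] bounds the last term of (11) by a constant times

$$
\lambda^{1/(2^r-2)}+\big(L^{4-2^{3-r}}\lambda\big)^{-1/(2^r-2)}.\tag{12}
$$

Suppose that $\tau\to\infty$. If $\tau\le N^{3/4}$, take $r=2$. Then $\lambda\to0$ and $L^2\lambda\to\infty$. Otherwise, choose $r\ge3$ with $N^{-5/4}\le\lambda\le N^{-1/4}$. Only finitely many $r$ are needed, and now $\lambda\to0$ and $L^3\lambda\to\infty$.

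In both cases (12) tends to zero. Letting $\epsilon\to0$ gives $\langle e^{i\Phi(K)}\rangle\to0$. For $\Phi_0$, this is (i).

For (ii), equation (10) gives, for each fixed $n\ge1$,

$$
e^{itH_N}A^ne^{-itH_N}=A^ne^{i\Phi_n(K)}+o(1).\tag{13}
$$

Thus $\langle\Psi_N|A^n|\Psi_N\rangle\to0$. The case $n=1$ of (13) also shows that $AA^\dagger$ is conserved up to $o(1)$.

Consider any weak limit of the probability measures $f\mapsto\langle\Psi_N|\operatorname{Op}(f)|\Psi_N\rangle$. Conservation of $(S-E_0)^2$ confines it to the level $h=E_0$. Conservation of $AA^\dagger$ confines it to the orbit through $q$. On that orbit, all its nonconstant Fourier coefficients vanish, so it is $d\varphi/2\pi$. The symbol of $(a^\dagger a-b^\dagger b)/N$ is $z$, and (ii) follows. ∎

The set $h^{-1}(\Sigma)$ has zero area, so (i) excludes (e). This completes the proof of Theorem 1.

### E. Arbitrary scaling of the couplings

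The spectral classification has a stable form that assumes no scaling.

**Corollary 7.** *Given $k$, $D$ and $\epsilon>0$, there are $\delta>0$ and $N_0$ with the following property. Let $H$ be any Hamiltonian with at most $k$-body collisions on $N\ge N_0$ particles. Suppose that its levels, suitably labelled, differ by at most $\delta\|H\|$ from the values at $n=0,\dots,N$ of a real polynomial of degree at most $D$. Then $H$ lies within $\epsilon\|H\|$ of a Hamiltonian diagonalized by a mode rotation.*

*Proof.* Otherwise, take counterexamples with $N\to\infty$, $\delta\to0$ and $\|H\|=N$. Their polynomials $h$ in (2) are bounded and lie in a fixed finite-dimensional space. The same holds for their level polynomials, divided by $N$ and written in the variable $n/N$. Pass to a subsequence on which both converge.

The model (1) defined by the limiting $h$ differs from $H$ by $o(N)$ in norm, so it satisfies (c). By Theorem 1 it is diagonalized by a mode rotation, a contradiction. ∎

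## IV. DISCUSSION AND CONCLUSIONS

For $k\ge2$, the models (1) form a space of dimension $(k+1)^2$, and the solvable ones form a subset of dimension $k+3$. With three-body collisions these numbers are sixteen and six. The six parameters are the three strengths and the angle of [1], together with an azimuth and an energy shift. In the mean-field scaling, there is no further family with an elementary spectrum.

As an example, take a Josephson junction with elastic collisions, $h=x+\Lambda z^2+\Lambda' z^3$. If $(\Lambda,\Lambda')\ne(0,0)$, its highest spherical harmonic singles out the $z$ axis, while the tunnelling term breaks that symmetry. No tuning of the elastic three-body strength gives this junction elementary levels or, for typical coherent states, revivals at times $N\ll t\le N^C$.

Inside the solvable family, three-body collisions only postpone the full revival. Suppose that $p_1,p_2,p_3$ in (3) are integer multiples of a frequency $\varpi$. Then the propagator is exactly a phase at $t=2\pi(N-1)(N-2)/\varpi$. For incommensurate couplings, (d) still holds.

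The results have the following limits. They concern large $N$, and they do not exclude Bethe ansatz equations, special-function formulas or isolated explicit levels. If the couplings are scaled differently, Corollary 7 constrains the leading part of the Hamiltonian, but we have not classified corrections of relative size $o(1)$. Theorem 2(ii) says nothing about partial revivals at times of order $N$, or about recurrences beyond all polynomial times.

In summary, the rotation condition of [1,2] is necessary as well as sufficient for an elementary spectrum, for collisions of every order. It also separates the condensates that revive fully at polynomial times from those that remain collapsed.
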